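# Typical uniqueness of maximizing measures by slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenkinson, Li, Liao and Zhang proved that, in a separable Banach space densely and continuously included in $C(X)$, the functions with more than one maximizing measure lie on countably many delta-convex hypersurfaces. Their proof rests on Zajíček's theorem on the differentiability of convex functions. We give a half-page proof from the definitions. It uses no derivatives and no theorem of convex analysis, and it obtains each hypersurface by solving one linear equation in one real unknown. The function space need not be separable or complete. In particular the result holds in $\mathrm{Lip}(X)$, where those authors obtained only Lipschitz hypersurfaces.

## 1. Introduction

### Setting

Let $X$ be a compact metrizable space, and let $C(X)$ be the space of continuous real functions on $X$ with the norm $\|\cdot\|_\infty$. Write $\mu(f)=\int f\,d\mu$. Let $\mathcal M$ be a non-empty, convex, weak\* compact set of Borel probability measures on $X$.

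This includes every setting of [JLLZ]. There $\mathcal M$ is the set of invariant probability measures, assumed non-empty, of a continuous map, a group or semigroup action, or an upper semi-continuous multi-valued map.

For $f\in C(X)$ put
$$\beta(f)=\max_{\mu\in\mathcal M}\mu(f),$$
and call $\mu\in\mathcal M$ *$f$-maximizing* if $\mu(f)=\beta(f)$. By compactness, every $f$ has at least one maximizing measure.

Throughout, $V$ is a topological vector space *densely and continuously included* in $C(X)$. That is, $V$ is a dense linear subspace of $C(X)$, with its own vector topology for which the inclusion is continuous. Put
$$V^!=\{f\in V: f\text{ has a unique maximizing measure}\}.$$

A *(delta-convex) hypersurface* in $V$ is a set
$$\{w+(\phi(w)-\psi(w))\,g:\ w\in W\},$$
where $W$ is a closed hyperplane, $V=W\oplus\mathbb Rg$, and $\phi,\psi:V\to\mathbb R$ are convex and Lipschitz. Here "Lipschitz" will mean Lipschitz for $\|\cdot\|_\infty$. If $V$ is normed, then $\|\cdot\|_\infty\le C\|\cdot\|_V$, so $\phi$ and $\psi$ are also Lipschitz for $\|\cdot\|_V$. Our hypersurfaces are then hypersurfaces in the sense of [JLLZ].

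### Previous results

Jenkinson [J] proved that $V^!$ is residual. Morris [M] proved that it is prevalent when $V$ is completely metrizable. The main theorem of Jenkinson, Li, Liao and Zhang strengthens both results for separable Banach spaces.

> **Theorem** [JLLZ, Theorem 2]. If $V$ is a separable Banach space, then $V\setminus V^!$ can be covered by countably many delta-convex hypersurfaces (with $\phi,\psi$ Lipschitz for $\|\cdot\|_V$).

They identify $V^!$ with the set of points of Gateaux differentiability of $\beta$. They then quote Zajíček's theorem [Z]: a continuous convex function on a separable Banach space is Gateaux differentiable outside countably many delta-convex hypersurfaces. Short proofs of that theorem appear in [BL, Theorem 4.20] and, for $\mathbb R^n$, in [H].

The space $\mathrm{Lip}(X)$ is in general not separable. For it, a separate argument suggested by a referee gives a weaker conclusion: a cover by countably many graphs of Lipschitz functions [JLLZ, Theorem 5].

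### What is new

We give a direct proof of the following statement, which contains both Theorem 2 and Theorem 5 of [JLLZ].

> **Theorem 1.** For every topological vector space $V$ densely and continuously included in $C(X)$, the set $V\setminus V^!$ can be covered by countably many delta-convex hypersurfaces.

The whole proof is in Section 2. Besides the setting above, it uses two textbook facts: $C(X)$ is separable, and a Borel probability measure on $X$ is determined by its integrals of continuous functions.

Section 3 compares the proof with earlier ones and credits the ideas it shares with them. Sections 4 and 5 record by-products and are not needed for Theorem 1.

## 2. Proof of Theorem 1

Since $C(X)$ is separable and $V$ is dense in it, there is a countable set $G\subseteq V$ that is dense in $C(X)$. For $g\in G$, let $Q_g$ be the set of rational numbers of the form $\mu(g)$ with $\mu\in\mathcal M$. For $a\in Q_g$, maximize over the slice of $\mathcal M$ on which $g$ has integral $a$:
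$$\beta_{g,a}(f)=\sup\{\mu(f):\ \mu\in\mathcal M,\ \mu(g)=a\}.\tag{1}$$
This is a supremum of a non-empty family of linear functionals of norm one on $C(X)$, so it is finite, convex and $1$-Lipschitz. Since $\mu(g)=a$ throughout the slice,
$$\beta_{g,a}(f+tg)=\beta_{g,a}(f)+ta\qquad(t\in\mathbb R).\tag{2}$$
Consider the countably many sets
$$S_{g,a,b}=\{f\in V:\ \beta_{g,a}(f)=\beta_{g,b}(f)\},\qquad g\in G,\quad a,b\in Q_g,\quad a<b.$$

**These sets cover $V\setminus V^!$.** Let $f$ have two distinct maximizing measures $\mu_0,\mu_1$. As $G$ is dense, $\mu_0(g)\ne\mu_1(g)$ for some $g\in G$. Choose rationals $a<b$ between these two numbers. Every convex combination of $\mu_0$ and $\mu_1$ is $f$-maximizing. One such combination gives $g$ the integral $a$, and another gives it the integral $b$. Hence $a,b\in Q_g$ and
$$\beta_{g,a}(f)=\beta(f)=\beta_{g,b}(f).$$

**Each $S_{g,a,b}$ is a hypersurface.** Choose $\mu,\nu\in\mathcal M$ with $\mu(g)=a$ and $\nu(g)=b$. The linear functional $\nu-\mu$ is continuous on $V$ and non-zero at $g$. So its kernel $W$ is a closed hyperplane, and $V=W\oplus\mathbb Rg$. For $w\in W$ and $t\in\mathbb R$, identity (2) shows that $w+tg\in S_{g,a,b}$ if and only if
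$$\beta_{g,a}(w)+ta=\beta_{g,b}(w)+tb.$$
Solving for $t$ gives
$$S_{g,a,b}=\Big\{w+\frac{\beta_{g,a}(w)-\beta_{g,b}(w)}{b-a}\,g:\ w\in W\Big\}.$$
This is a hypersurface, with $\phi=\beta_{g,a}/(b-a)$ and $\psi=\beta_{g,b}/(b-a)$. ∎

## 3. Comparison with earlier proofs

**The route through Zajíček's theorem.** A fair comparison must include a proof of the theorem quoted in [JLLZ]. We follow Hajłasz's short exposition [H], which he describes as almost the same as the original proof. The route then has four steps.

1. Show, using difference quotients, that non-uniqueness at $f$ implies that $\beta$ is not differentiable at $f$. (The converse is also proved in [JLLZ], using semi-continuity of the set of maximizing measures, but it can be omitted.)
2. Find a direction $g$ in a fixed countable set, and rationals $a<b$ between the two one-sided derivatives of $\beta$ at $f$ in that direction.
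3. Form the partial Legendre transforms
$$w\mapsto\inf_{s\in\mathbb R}\big(\beta(w+sg)-sc\big),\qquad c=a,b,\tag{3}$$
and establish that they are finite, convex and Lipschitz. In [H], finiteness is arranged by first adding $|x|^2$ to the function, and convexity is a separate lemma. The global Lipschitz bound required here is a further point to check.
4. Show that both infima are attained at $s=t$ when $f=w+tg$, and subtract.

The device of choosing two rational slopes and subtracting is Zajíček's, and we keep it. The simplification comes from applying it to slices of the set $\mathcal M$ instead of to derivatives of the function $\beta$. Nothing has to be translated into differentiability, and there is no infimum to control or to locate. Finiteness, convexity and the Lipschitz bound are all immediate from (1).

By the minimax theorem, (3) equals $\beta_{g,c}(w)$ for $c\in Q_g$. Our argument can therefore be viewed as a dual form of Zajíček's, although it never uses this equality. Related finite-dimensional constructions with partial Legendre transforms appear in [KM, Theorem 2.3] and [KS, Theorem 2.2].

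**The appendix of [JLLZ].** The idea of covering $V\setminus V^!$ by sets on which two restricted maxima agree is taken from that appendix. There the maxima are over two disjoint Wasserstein balls. On a ball, $\mu(g)$ is only approximately constant. The equation for $t$ must then be solved implicitly by a monotonicity argument, and further estimates show that the solution is Lipschitz. On a slice, $\mu(g)$ is exactly constant. The equation is then linear, and its solution is visibly a difference of convex functions.

**Other ingredients.** Testing uniqueness against a countable dense family of functions is standard; see [J] and [M]. The constrained maximum (1), viewed as a function of $a$, is the beta function of relative maximization studied by Garibaldi and Lopes [GL]. We use it as a function of $f$.

## 4. Consequences

The same sets give the residuality, prevalence and Lipschitz theorems of [JLLZ] (their Theorems 1, 4 and 5). These are proved there by three different methods: Fort's theorem, Christensen's theorem, and the Wasserstein argument.

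We recall the definitions from [HSY]. A Borel subset of a completely metrizable topological vector space is *shy* if some compactly supported Borel probability measure vanishes on all its translates. Its complement is then *prevalent*. It is proved in [HSY] that a countable union of shy sets is shy.

**Corollary 2.**

(a) (Jenkinson) $V^!$ is a countable intersection of dense open subsets of $V$.

(b) (Morris) If $V$ is completely metrizable, then $V^!$ is prevalent.

(c) Fix a compatible metric on $X$. If $V$ is the Banach space of Lipschitz functions, or of $\alpha$-Hölder functions with $0<\alpha<1$, then $V\setminus V^!$ is covered by countably many delta-convex hypersurfaces.

*Proof.* Put
$$F_{g,a,b}=\{f\in V:\ \beta_{g,a}(f)=\beta_{g,b}(f)=\beta(f)\}\subseteq S_{g,a,b}.$$
These sets are closed, and Section 2 shows that they cover $V\setminus V^!$. Conversely, slices are compact, so each $f\in F_{g,a,b}$ has a maximizing measure in each of two disjoint slices. Thus
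$$V\setminus V^!=\bigcup_{g,a,b}F_{g,a,b}.$$

Each line parallel to $g$ meets $F_{g,a,b}$ at most once. So $F_{g,a,b}$ has empty interior, which proves (a). For the same reason, Lebesgue measure on the segment $\{tg:0\le t\le1\}$ vanishes on every translate of $F_{g,a,b}$, which proves (b).

The spaces in (c) are continuously included in $C(X)$, and they are dense by the Stone–Weierstrass theorem. So Theorem 1 applies. ∎

## 5. Equilibrium states and higher codimension

Slicing also handles an entropy term and several constraints at once. Covers of higher codimension go back to Zajíček [Z], and Bernard [B] proved a rectifiability result of this kind for Mather measures. We include the following version because it needs no new idea, and again no separability of $V$.

Let $h:\mathcal M\to\mathbb R$ be concave and bounded above. No semi-continuity is assumed. Let $E(f)$ be the set of $\mu\in\mathcal M$ that maximize $h(\mu)+\mu(f)$. This set is convex, and may be empty.

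**Theorem 3.** Let $k\ge1$. The set of $f\in V$ for which $E(f)$ contains $k+1$ affinely independent measures is covered by countably many sets of the form
$$\Big\{w+\sum_{i=1}^k\big(\phi_0(w)-\phi_i(w)\big)g_i:\ w\in W\Big\}.$$
Here $W$ is a closed subspace of codimension $k$, $V=W\oplus\mathbb Rg_1\oplus\dots\oplus\mathbb Rg_k$, and $\phi_0,\dots,\phi_k:V\to\mathbb R$ are convex and Lipschitz.

*Proof.* For $\mathbf g=(g_1,\dots,g_k)\in G^k$, write $\mu(\mathbf g)=(\mu(g_1),\dots,\mu(g_k))$. Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$, and let $e_0=0$. Consider the countably many triples $(\mathbf g,a,r)\in G^k\times\mathbb Q^k\times\mathbb Q_{>0}$ for which there exist $\nu_0,\dots,\nu_k\in\mathcal M$ with $\nu_i(\mathbf g)=a+re_i$.

Fix such a triple and such measures, and put
$$P_i(f)=\sup\{h(\mu)+\mu(f):\ \mu\in\mathcal M,\ \mu(\mathbf g)=a+re_i\},\qquad 0\le i\le k.$$
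Each $P_i$ is finite, convex and $1$-Lipschitz. The continuous functionals $\ell_i=(\nu_i-\nu_0)/r$, $1\le i\le k$, satisfy $\ell_i(g_j)=\delta_{ij}$. So their common kernel $W\subseteq V$ is closed, has codimension $k$, and is complementary to the span of the $g_j$. For $f=w+\sum_jt_jg_j$ with $w\in W$, we have, as in (2),
$$P_i(f)-P_0(f)=P_i(w)-P_0(w)+rt_i\qquad(1\le i\le k).$$
Hence $\{f\in V:P_0(f)=\dots=P_k(f)\}$ has the required form, with $\phi_i=P_i/r$.

Now let $\mu_0,\dots,\mu_k\in E(f)$ be affinely independent. The vectors $(\mu_i(g)-\mu_0(g))_{i=1}^k$, for $g\in G$, span $\mathbb R^k$. Otherwise a non-trivial linear combination of the $\mu_i-\mu_0$ would vanish on $G$, and so would be zero.

Choose $g_1,\dots,g_k\in G$ whose vectors form a basis. Then $\mu_0(\mathbf g),\dots,\mu_k(\mathbf g)$ are the vertices of a simplex with non-empty interior in $\mathbb R^k$. This simplex contains $a+re_0,\dots,a+re_k$ for some $a\in\mathbb Q^k$ and some rational $r>0$. Since $E(f)$ is convex, each of these points equals $\mu(\mathbf g)$ for some $\mu\in E(f)$. So $(\mathbf g,a,r)$ is one of our triples, and $P_0(f)=\dots=P_k(f)$. ∎

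For example, take a continuous map of $X$ with finite topological entropy, and let $h$ be measure-theoretic entropy, which is affine and bounded. Distinct ergodic measures are mutually singular, hence affinely independent. So the potentials in $V$ with at least $k+1$ ergodic equilibrium states lie on countably many delta-convex surfaces of codimension $k$. Taking $h=0$ gives the same conclusion for ergodic maximizing measures of any continuous map.

## References

[B] P. Bernard, *On the number of Mather measures of Lagrangian systems*, Arch. Ration. Mech. Anal. 197 (2010); arXiv:1001.3082.

[BL] Y. Benyamini and J. Lindenstrauss, *Geometric Nonlinear Functional Analysis, Vol. 1*, Amer. Math. Soc. Colloq. Publ. 48, 2000.

[GL] E. Garibaldi and A. O. Lopes, *Functions for relative maximization*, Dyn. Syst. 22 (2007); arXiv:math/0608432.

[H] P. Hajłasz, *On an old theorem of Erdős about ambiguous locus*, Colloq. Math. 168 (2022); arXiv:2011.14508.

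[HSY] B. R. Hunt, T. Sauer and J. A. Yorke, *Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces*, Bull. Amer. Math. Soc. 27 (1992), 217–238.

[J] O. Jenkinson, *Ergodic optimization*, Discrete Contin. Dyn. Syst. 15 (2006), 197–224.

[JLLZ] O. Jenkinson, X. Li, Y. Liao and Y. Zhang, *Typical uniqueness in ergodic optimization*, Nonlinearity, doi:10.1088/1361-6544/ae6e13; arXiv:2506.01518.

[KM] J. Kitagawa and R. McCann, *Free discontinuities in optimal transport*, Arch. Ration. Mech. Anal. 232 (2019); arXiv:1708.04152.

[KS] D. Kramkov and M. Sîrbu, *Singularities of Fitzpatrick and convex functions*, arXiv:2212.09954.

[M] I. D. Morris, *Prevalent uniqueness in ergodic optimisation*, Proc. Amer. Math. Soc. 149 (2021), 1631–1639; arXiv:2003.08762.

[Z] L. Zajíček, *On the differentiation of convex functions in finite and infinite dimensional spaces*, Czechoslovak Math. J. 29 (1979), 340–348.
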